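\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}
\newcommand{\ul}{\underline}

\newtheorem{prop}{Proposition}[section]
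\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propD}{Proposition D}

\begin{document}
\title{Nakajima $\P$-functors for moduli spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth projective moduli space of dimension $2g$ of stable sheaves on a K3 or abelian surface $X$, with Brauer class $\alpha$. We construct functors $H_{\ell,n}\colon \D^b(M\times X^{[\ell]},\alpha^{-n})\to\D^b(X^{[n+\ell]})$ and prove a commutation relation between them and their adjoints for all $\ell$ and $n$. For $n\ge g$ we deduce that $H_{\ell,n}$ is a $\P^{n-g}$-functor if and only if $n>\ell+2g-2$. The results hold more generally for moduli spaces of objects of a smooth and proper category on which the Serre functor acts as $[2]$. Krug's $\P$-functor versions of the Nakajima operators are the case of skyscraper sheaves on a surface.
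\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective surface. The operators of Nakajima \cite{Nak} and Grojnowski \cite{Gro}, which build the cohomology of the Hilbert schemes $X^{[m]}$ out of that of $X$, have counterparts on derived categories. For $n>\max\{\ell,1\}$, Krug \cite[Theorem C]{Kru1} constructs a $\P^{n-1}$-functor
\begin{equation}\label{krug}
\D^b(X\times X^{[\ell]})\to\D^b(X^{[n+\ell]}).
\end{equation}
The main property of a \emph{$\P^r$-functor} $F$, a notion due to Addington \cite{Add}, is that $F^RF\cong\id\oplus D\oplus\dots\oplus D^r$ for an autoequivalence $D$, where $F^R$ is the right adjoint. Such a functor induces an autoequivalence of its target. The construction of \eqref{krug} goes through the derived McKay correspondence $\D^b(X^{[m]})\cong\D^b_{\sym_m}(X^m)$ of \cite{BKR} and \cite{Hai}.

The factor $X$ in \eqref{krug} can be read as the moduli space of skyscraper sheaves. We show that it can be replaced by a moduli space of any dimension, and we determine the composite with the right adjoint without any restriction on $\ell$ and $n$.

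\subsection{Main results}
Let $\cA$ be a smooth and proper dg category with Serre functor $S$. We denote its $m$-th symmetric power by $\cA^{[m]}$, and set $\cA^{[m]}=0$ for $m<0$. Thus $\D^b(X)^{[m]}=\D^b_{\sym_m}(X^m)$. Let $M$ be a connected smooth projective variety, let $\alpha\in\Br(M)$, and let $\cE\in\D^b(M,\alpha)\otimes\cA$ be a twisted family of objects $E_p\in\cA$. We assume the following for all closed points $p,q\in M$.
\begin{enumerate}
\item[(M1)] We have $\Ext^{<0}(E_q,E_p)=0$ and $\dim\Hom(E_q,E_p)=\delta_{pq}$, and the Kodaira--Spencer map $T_pM\to\Ext^1(E_p,E_p)$ is bijective.
\item[(M2)] We have $SE_p\cong E_p[2]$.
\end{enumerate}
Then $\dim M=2g$ is even and $S\cE\cong\cE\otimes L[2]$ for a line bundle $L$ on $M$; see Lemma~\ref{moduli}. Let $\cE_1$ and $\cE_2$ be the pull-backs of $\cE$ along the two projections of $M\times M$. We set
\[
D:=(-)\otimes L^{-1}[-2],\qquad W:=\sHom(\cE_2,\cE_1),\qquad \lambda:=(\det W)^{-1}.
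\]
Here $W$ is the twisted complex on $M\times M$ with fibres $\Ext^*(E_q,E_p)$.

In Section \ref{kernel} we define functors
\[
H_{\ell,n}\colon\D^b(M,\alpha^{-n})\otimes\cA^{[\ell]}\to\cA^{[n+\ell]}\qquad(\ell,n\in\Z).
\]
We compare $H_{\ell,n}^RH_{\ell,n}$ with a composite in the opposite order, namely
\[
\Sigma_{\ell,n}:=(\id_M\boxtimes H_{\ell-n',n'})\circ\mathsf{sw}\circ(\id_M\boxtimes H^R_{\ell-n',n'}),\qquad n':=n-2g+2.
\]
The functor $\mathsf{sw}$ tensors by $\lambda[2-2g]$ and then swaps the two copies of $M$. Note that $\Sigma_{\ell,n}=0$ for $n'>\ell$.

\begin{thmA}
For all $\ell\ge0$ and $n\in\Z$ there are isomorphisms
\begin{align*}
H_{\ell,n}^RH_{\ell,n}&\cong\Sigma_{\ell,n}\oplus\bigoplus_{0\le i\le n-g}D^i&&\text{if }n\ge g-1,\\
\Sigma_{\ell,n}&\cong H_{\ell,n}^RH_{\ell,n}\oplus\bigoplus_{n-g<i<0}D^i&&\text{if }n\le g-1.
\end{align*}
\end{thmA}

\begin{thmB}
Let $\ell\ge 0$ and $n\ge g$. Then $H_{\ell,n}$ is a $\P^{n-g}$-functor if and only if $n>\ell+2g-2$. In that case $D$ is a $\P$-cotwist.
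\end{thmB}

For $M=X$ and $E_p=\reg_p$ we have $g=1$ and $L=\omega_X$, and $H_{\ell,n}$ is the functor \eqref{krug} up to sign characters; see Section \ref{compare}. On a K3 or abelian surface, other Mukai vectors can be used as well.

\begin{corC}
Let $X$ be a K3 or abelian surface. Let $M$ be a projective connected component of the moduli space of stable sheaves with Mukai vector $v$, so that $2g=v^2+2$, and let $\alpha$ be the obstruction to a universal sheaf. For $n>\max\{\ell+v^2,g\}$ there is a $\P^{n-g}$-functor
\[
\D^b(M\times X^{[\ell]},\alpha^{-n})\to\D^b(X^{[n+\ell]})
\]
with $\P$-cotwist $[-2]$, and hence an induced autoequivalence of $\D^b(X^{[n+\ell]})$.
\end{corC}

The result for curves \cite[Proposition A(i)]{Kru1} extends in the same manner.

\begin{propD}
Assume \textup{(M1)} and, in place of \textup{(M2)}, that $\Ext^{\ge2}(E_q,E_p)=0$ for all $p,q$. Then $H_{\ell,n}$ is fully faithful for $n\ge\ell+\dim M$.
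\end{propD}

\subsection{Structure of the proof}
The computation in \cite{Kru1} uses that the kernel consists of structure sheaves of partial diagonals. This is not available when the $E_p$ are, say, vector bundles. Instead, we obtain both composites by applying one exact functor $C$ to two modules over the Weyl algebra of $W$, namely $\Sym W$ and $\Sym W^\vee$. Up to a twist, these are two local cohomologies of a third module $N$. The functor $C$ sends the corresponding localisations of $N$ to multiples of the identity, and comparing these multiples gives Theorem A. The monad structure needed for Theorem B comes from a computation of Serre traces.

\subsection{Similarities to vertex operators}
The $H_{\ell,n}$ are family versions of the categorical vertex operators of Cautis and Licata \cite{CL}. For $g=0$ the family is one spherical object, and Theorem A is a form of the $\mathfrak{sl}_2$-relation which they prove for Heisenberg actions of type ADE. The case $g=\ell=0$ of Theorem B gives the $\P^n$-objects of Ploog and Sosna \cite{PS}. For $\ell=0$ and any $M$, the kernel is the relative box power of $\cE$. Krug \cite{Kru2} uses this kernel to embed derived categories of moduli spaces into symmetric powers, and we claim no novelty for $\ell=0$. Commutators of the Hecke functors between $X^{[\ell]}$ and $X^{[\ell+1]}$ were categorified by Zhao \cite{Zha}. The point of the present paper is that $g$, $\ell$ and $n$ are all arbitrary.

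Two ingredients of the proof have precedents elsewhere. The module $N$ is a Koszul complex of a section and a cosection, as in \cite{PV}. Extracting a finite direct sum from two infinite ones is modelled on \cite{KK}.

The numerology is that of a curve $Y$ of genus $g$, since $\Ext^*(E_p,E_p)\cong\mathrm H^*(Y,\C)$. The Abel--Jacobi map $Y^{(n)}\to\operatorname{Jac}Y$ is a $\P^{n-g}$-bundle for $n>2g-2$; compare \cite{Mac}.

\smallskip\noindent
\textbf{Convention.} The ground field is $\C$. Dg categories are treated as idempotent complete stable $\infty$-categories, all functors are derived, and $\fib=\cone[-1]$. Symmetric powers of complexes follow the Koszul sign rule.

\section{Definition of the functors}
\subsection{Symmetric powers and kernels}\label{kernels}
Write $\cA=\Perf(B)$ for a dg algebra $B$. Then $\cA^{[m]}=\Perf(B^{\otimes m}\rtimes\sym_m)$ is again smooth and proper; see \cite{GKL} for symmetric powers of dg categories. Box product followed by induction defines a product $F\cdot F'$ on $\bigoplus_m\cA^{[m]}$, which makes it the free stable symmetric monoidal category on $\cA$.

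The Serre functor of $\cA^{[m]}$ is induced by $S^{\boxtimes m}$, and we denote it by $S$ too. We normalise the Serre trace $\tr\colon\Hom(F,SF)\to\C$ as $1/m!$ times the trace of $\cA^{\otimes m}$. It is then multiplicative for the product. It is also additive: the trace of a morphism of finitely filtered objects is the sum of the traces on the graded pieces.

Let $Z$ be $M$ or $M\times M$. By a \emph{sheaf} on $Z$ we mean a direct sum of quasi-coherent sheaves twisted by powers of the pull-backs of $\alpha$. A \emph{kernel of bidegree $(m,\ell)$} over $Z$ is a complex of sheaves with a bimodule structure over $B^{\otimes\ell}\rtimes\sym_\ell$ and $B^{\otimes m}\rtimes\sym_m$. It is a family over $Z$ of functors from $\cA^{[\ell]}$ to the ind-completion of $\cA^{[m]}$.

Kernels have a fibrewise composition $T\circ T'$. They also have a symmetric monoidal product $T\cdot T'$, given by $\otimes_{\reg_Z}$ followed by induction in both symmetric groups. The symbol $\Sym$ refers to this product. Since $Z$ has enough twisted vector bundles, every kernel has a resolution which is K-flat over $\reg_Z$. Such resolutions compute products and symmetric powers. We write $\cI$ for the kernel of $\id_\cA$. Then $\Sym^\ell\cI$ is the kernel of the identity of $\cA^{[\ell]}$.

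Smooth and proper categories, and the categories of functors between them, have the Krull--Schmidt property.

\subsection{$\P$-functors}
Let $F$ be a functor between smooth and proper categories whose Serre functors are $S'$ on the source and $S$ on the target. As in \cite{Add}, it is a \emph{$\P^r$-functor} with \emph{$\P$-cotwist} an autoequivalence $D$ if the following hold.
\begin{enumerate}
\item[(i)] There is an isomorphism $F^RF\cong\id\oplus D\oplus\dots\oplus D^r$.
\item[(ii)] For $0\le i<r$, the component $D\circ D^i\to D^j$ of the monad multiplication is the identity for $j=i+1$ and zero for $j>i+1$.
\item[(iii)] There is an isomorphism $SFD^r\cong FS'$.
\end{enumerate}
We allow $r=0$.

\subsection{The moduli space}
Let $\Delta\subset M\times M$ be the diagonal.

\begin{lemma}\label{moduli}
\begin{enumerate}
\item[(i)] The dimension of $M$ is an even number $2g$. There is a line bundle $L$ with $S\cE\cong\cE\otimes L[2]$, $\omega_M\cong L^g$ and $\lambda|_\Delta\cong L^{1-g}$.
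\item[(ii)] There is a morphism $\beta\colon\cE\to\cE\otimes L[2]$ which is non-zero on every fibre.
\item[(iii)] $W$ is represented by a complex $W^0\to W^1\to W^2$ of twisted vector bundles. Locally and up to contractible summands, it is $\reg^{2g-2}[-1]$ away from $\Delta$ and
\[
\reg\xrightarrow{f}\reg^{2g}\xrightarrow{f'}\reg
\]
near $\Delta$. The entries of $f$ generate the ideal of $\Delta$, and so do those of $f'$.
\item[(iv)] We have $\Ext^{-1}(W,W)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (M2), $\Ext^i(E_q,E_p)$ is dual to $\Ext^{2-i}(E_p,E_q)$. Hence it vanishes for $i\notin[0,2]$, and for $i\ne1$ if $p\ne q$.

(i) The cohomology sheaves of $W|_\Delta$ are $\reg_M$, $T_M$ and a line bundle, which we call $L^{-1}$. The integral functor of $\cE$ gives an algebra map
\begin{equation}\label{algmap}
\wedge^*T_pM=\Ext^*(\reg_p,\reg_p)\to\Ext^*(E_p,E_p)
\end{equation}
extending the Kodaira--Spencer map. So the perfect pairing $T_M\otimes T_M\to L^{-1}$ is alternating. Thus $\dim M=2g$, and the Pfaffian gives $\omega_M\cong L^g$. It follows that $\lambda|_\Delta\cong\omega_M^{-1}\otimes L\cong L^{1-g}$. The lowest cohomology sheaf of $\sHom(\cE,S\cE)\cong(W|_\Delta)^\vee$ gives a morphism $\cE\otimes L[2]\to S\cE$. It is non-zero on every fibre, hence an isomorphism.

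(ii) There is an object $A\in\cA$ with $\chi(A,E_p)\ne0$. For $g\ne1$ take $A=E_p$. For $g=1$ the map \eqref{algmap} is bijective and $\Ext^*(E_q,E_p)=0$ for $p\ne q$. The integral functor of $\cE$ is then fully faithful on a spanning class, hence fully faithful, and we take for $A$ the image of a non-zero twisted vector bundle.

The complex $W|_\Delta$ acts on the perfect complex $\sHom(A,\cE)$. Taking the trace gives a morphism $W|_\Delta\to\reg_M$ which sends the identity to $\chi(A,E_p)$. Its Serre dual is the required $\beta\colon\cE\to S\cE$.

(iii) The complex $W$ has Tor-amplitude in $[0,2]$. Locally it is the sum of a minimal and a contractible complex, and the minimal complex has the stated ranks. The fibre cohomology has constant dimension along $\Delta$, so $f$ and $f'$ vanish on $\Delta$. Their derivatives at $(p,p)$ in a direction $(t,0)$ are the Yoneda products with the Kodaira--Spencer class of $t$. By (M1) and Serre duality, each of $f$ and $f'$ therefore cuts out $\Delta$ transversally.

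(iv) For $g=0$ we have $W\cong\C\oplus\C[-2]$. For $g\ge1$, part (iii) shows that $\cH^0(W)=0$, that $\cH^2(W)$ is torsion, and that $\cH^1(W)$ is torsion free, since $\operatorname{coker}f$ is. Hence $\Ext^{-1}(W,W)=\Hom(\cH^2(W),\cH^1(W))=0$.
\end{proof}

From now on $W$ denotes a fixed complex as in (iii), and $w_i$ is the rank of $W^i$. We have $w_0-w_1+w_2=2-2g$.

\subsection{The Fourier--Mukai kernel}\label{kernel}
The family $\cE$ is a kernel of bidegree $(1,0)$ over $M$. Its left adjoint $\Psi:=\sHom(-,\cE)^\vee$ has bidegree $(0,1)$. Let $c\colon\cI\to\cE\cdot\Psi$ be the unit, and let $R$ be the commutative algebra $\Sym\cE$. The morphism $c$ and the multiplication of $R$ define
\begin{equation}\label{defK}
\theta:=\fib(R\cdot\cI\to R\cdot\Psi),\qquad K:=\Sym_R\theta.
\end{equation}
As a functor, $K$ is the symmetric monoidal functor from $\bigoplus_\ell\cA^{[\ell]}$ to $R$-modules which extends $\theta$. If $c$ is represented by a chain map between K-flat complexes, then
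\begin{equation}\label{strictK}
K=\bigl(\Sym(\cE\oplus\cI\oplus\Psi[-1]),\,d+d_c\bigr),
\end{equation}
where $d$ is the internal differential and $d_c$ is the derivation given by $c$.

Let $K_{\ell,n}$ be the part of $K$ of bidegree $(n+\ell,\ell)$. It is $\alpha^n$-twisted. The number $i\in[0,\ell]$ of factors $\Psi$ defines a finite filtration of it, with
\begin{equation}\label{gr}
\operatorname{gr}^iK_{\ell,n}=\Sym^{n+i}\cE\cdot\Psi_i,\qquad\Psi_i:=\Sym^{\ell-i}\cI\cdot\Sym^i(\Psi[-1]).
\end{equation}
We define
\[
H_{\ell,n}(G\boxtimes F):=\mathrm R\Gamma\bigl(M,G\otimes K_{\ell,n}(F)\bigr)\qquad\text{for }G\in\D^b(M,\alpha^{-n}),\ F\in\cA^{[\ell]}.
\]

\subsection{Adjoint kernels}\label{adjoint}
Let $\Phi:=\sHom(\cE,-)$ be the right adjoint of $\cE$, with counit $e\colon\cE\cdot\Phi\to\cI$. Induction and restriction are biadjoint. Hence passing to fibrewise right adjoints is an exact, contravariant, symmetric monoidal functor on perfect kernels. It sends $\cE$, $\Psi$, $\cI$ and $c$ to $\Phi$, $\cE$, $\cI$ and $e$. If $e$ is represented by a chain map between K-flat complexes, transposing \eqref{strictK} in each bidegree gives
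\begin{equation}\label{strictKR}
K^R=\bigl(\Sym(\Phi\oplus\cI\oplus\cE[1]),\,d+d_e\bigr).
\end{equation}
Here $d_e$ is the second order operator which contracts one factor $\cE[1]$ with one factor $\Phi$ by means of $e$.

This is a Chevalley--Eilenberg complex. Regard $\cE$ as an abelian Lie algebra. Let $\Gamma$ be the symmetric monoidal functor to graded representations of $\cE$ with $\Gamma(A)=A\oplus\Phi(A)$ for $A\in\cA$, the action being given by $e$. Then $K^R$ is $\Gamma$ followed by Lie algebra homology. By Grothendieck duality, $H^R_{\ell,n}=K^R_{\ell,n}\otimes\omega_M[2g]$.

Conjugating $K$ by $S$ replaces $\cE$ by $\cE\otimes L[2]$ and $\Psi$ by $\Psi\otimes L^{-1}[-2]$. Therefore
\begin{equation}\label{SK}
S\circ K_{\ell,n}\cong(K_{\ell,n}\circ S)\otimes L^n[2n].
\end{equation}
This isomorphism is filtered. On \eqref{gr} it is a product of isomorphisms for the two factors, the second of which is the identity if $i=0$. The source of $H_{\ell,n}$ has Serre functor $S'=D^{-g}\circ(\id\boxtimes S)$, so
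\begin{equation}\label{cond3}
S\circ H_{\ell,n}\circ D^{n-g}\cong H_{\ell,n}\circ S'.
\end{equation}
This is condition (iii) of a $\P^{n-g}$-functor.

\section{Techniques}
\subsection{Modules over the Weyl algebra}\label{weyl}
Let $\cD$ be the sheaf of graded algebras on $M\times M$ generated by $W$ and $W^\vee$, with the relations
\[
[W,W]=[W^\vee,W^\vee]=0,\qquad[\varphi,w]=\varphi(w)\quad(\varphi\in W^\vee,\ w\in W).
\]
It has a second grading by \emph{weight}, for which $W$ has weight $1$ and $W^\vee$ has weight $-1$. Accordingly, $\det W^i$ has weight $w_i$ and $\lambda$ has weight $2g-2$. All modules $N$ will be graded by weight, with parts $N(w)$.

The differential of $W$ is an element $Q\in W\otimes W^\vee\subset\cD$ with $Q^2=0$. The bracket with $Q$ makes $\cD$ a dg algebra, with dg subalgebras $\Sym W$ and $\Sym W^\vee$. Every graded $\cD$-module is a dg module with differential $Q$. Likewise, a bounded complex of graded $\cD$-modules has a total dg module, and quasi-isomorphic complexes have quasi-isomorphic total modules.

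We get a $\cD$-module by letting, for each $i$, one of $W^i$ and $W^{i\vee}$ act by multiplication and the other by derivations. Examples are $\Sym W$, $\Sym W^\vee$ and
\[
N:=\Sym\bigl(W^{0\vee}\oplus W^1[-1]\oplus W^2[-2]\bigr)\otimes(\det W^0)^{-1}[w_0].
\]
The differential of $N$ is linear over $\Sym W^{0\vee}$ and over $\Sym(W^2[-2])$.

Cover the complement of the zero section in $\Spec\Sym W^{0\vee}$ by the preimages of finitely many affine open subsets of its projectivisation. Fibrewise differential operators act on the \v Cech complex of this cover. Replacing the factor $\Sym W^{0\vee}$ of $N$ by the \v Cech complex therefore gives a dg $\cD$-module $N_0$. Doing the same with $\Sym(W^2[-2])$ gives $N_2$, and doing both gives $N_{02}$. We obtain a commutative square
\begin{equation}\label{square}
\begin{matrix}N&\longrightarrow&N_0\\ \downarrow&&\downarrow\\ N_2&\longrightarrow&N_{02}.\end{matrix}
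\end{equation}

\begin{lemma}\label{loccoh}
There are quasi-isomorphisms of dg $\cD$-modules
\[
\fib(N\to N_0)\simeq\Sym W,\qquad\fib(N\to N_2)\simeq\Sym W^\vee\otimes\lambda[2-2g].
\]
\end{lemma}
\begin{proof}
Let $U$ be a vector bundle of rank $u$. The local cohomology of $\Sym U$ along the zero section is concentrated in degree $u$. There it is $\Sym U^\vee\otimes(\det U)^{-1}$, as a module over the Weyl algebra of $U$. The case $U=W^{0\vee}$ gives the first formula.

For $\Sym(W^2[-2])$ the local cohomology complex is $\Sym(W^{2\vee}[2])\otimes(\det W^2)^{-1}[w_2]$. Moreover, $\Sym(W^1[-1])\cong\Sym(W^{1\vee}[1])\otimes\det W^1[-w_1]$ as Clifford modules. This gives the second formula.
\end{proof}

\begin{lemma}\label{trunc}
Let $n\in\Z$. The cohomology sheaves of $N_{02}(n)$ are line bundles on $\Delta$ in all odd degrees and vanish in all even degrees. The morphisms
\[
N_0(n)\to\tau^{\ge2g-1}N_{02}(n),\qquad N_2(n)\to\tau^{\ge2n+1}N_{02}(n)
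\]
are quasi-isomorphisms.
\end{lemma}
\begin{proof}
The statement is local, and it only depends on $N$ as a dg module over $\Sym(W^{0\vee}\oplus W^2[-2])$. A contractible summand $\reg\to\reg$ of $W$ contributes one polynomial variable. The corresponding tensor factor of $N$ is the Koszul complex of that variable, and it resolves $\reg$ in degree and weight zero. So we may replace $W$ by the minimal complexes of Lemma \ref{moduli}(iii). Away from $\Delta$ the localisations then vanish.

Near $\Delta$ we have
\[
N=a\,\reg[a,b]\otimes\wedge(\xi_1,\dots,\xi_{2g})[1],\qquad Q=\pm a\sum f_i\xi_i\pm b\sum f'_i\,\partial/\partial\xi_i.
\]
The monomial $a^ub^v\xi_I$ has weight $v+|I|-u$ and degree $2v+|I|-1$. The module $N_0$ is $N[a^{-1}]$. Filter it by $v$; in each weight and degree this filtration is finite. The graded pieces are Koszul complexes of the regular sequence $f$, with cohomology $\reg_\Delta$ at $|I|=2g$. Hence $N_0(n)$ has cohomology $\reg_\Delta$ in the degrees $2g-1+2v$ for $v\ge0$, and no other cohomology. Multiplication by $b$ maps each of these sheaves isomorphically onto the one with index $v+1$ in weight $n+1$. Inverting $b$ gives the assertions on $N_{02}$ and $N_0$.

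Similarly, filter $N_2=N[b^{-1}]$ by $u\ge1$. The graded pieces are Koszul complexes of $f'$, with cohomology $\reg_\Delta$ at $I=\emptyset$. In weight $n$ it lies in the degrees $2(n+u)-1$. Inverting $a$ gives the assertion on $N_2$.
\end{proof}

\subsection{Multiples of the identity}
Fix $\ell$. For a complex of sheaves $V$ on $M\times M$ we consider the kernel $\ul V:=V\otimes\Sym^\ell\cI$. The Hochschild cohomology $\HH^*$ of $\cA^{[\ell]}$ is a finite-dimensional graded commutative algebra. As the diagonal bimodule is perfect, the K\"unneth formula gives
\[
\Hom(\ul V,\ul{V'})=\bigoplus_i\Ext^i(V,V')\otimes\HH^{-i},
\]
compatibly with composition. So every character $\HH^*\to\C$ turns a morphism $\ul V\to\ul{V'}$ into a morphism $V\to V'$, in a functorial way. We call these morphisms its \emph{reductions}.

\begin{lemma}\label{reduction}
A morphism $\varphi\colon\ul V\to\ul{V'}$ is invertible if and only if all its reductions are.
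\end{lemma}
\begin{proof}
Necessity follows from functoriality. Let the reductions $\varphi_j$ be invertible, and let $\epsilon_j\in\HH^0$ be the corresponding primitive idempotents. The composites of $\varphi$ with $\sum\varphi_j^{-1}\otimes\epsilon_j$, in either order, differ from the identity by morphisms with coefficients in the radical of $\HH^*$. Such morphisms are nilpotent.
\end{proof}

\section{Proof of the main results}
We fix $\ell\ge0$ and $n\in\Z$, and write $H=H_{\ell,n}$ and $r=n-g$.

\subsection{A direct summand}
The construction \eqref{defK} commutes with base change and is functorial for isomorphisms of $\cE$. Consider the trivial square-zero extension $\Lambda=\reg_M\oplus L[2]$ and the automorphism $1+\beta$ of $\cE\otimes\Lambda$, with $\beta$ as in Lemma \ref{moduli}(ii). It induces a filtered automorphism $1+h$ of $K_{\ell,n}\otimes\Lambda$, where $h\colon K_{\ell,n}\to K_{\ell,n}\otimes L[2]$.

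On \eqref{gr}, the morphism $h$ obeys the Leibniz rule. It is the sum of the derivation of $\Sym^{n+i}\cE$ induced by $\beta$ and of a morphism of $\Psi_i$, which vanishes for $i=0$.

We view $h$ as a transformation $HD\to H$, with iterates $h^i\colon HD^i\to H$. Let $\gamma_i\colon D^i\to H^RH$ be adjoint to $h^i$. By construction, the monad multiplication $\mu$ satisfies
\begin{equation}\label{monad}
\mu\circ(\gamma_1\gamma_i)=\gamma_{i+1}.
\end{equation}

\begin{prop}\label{split}
For $n\ge g$, the morphism $\gamma=(\gamma_i)\colon\bigoplus_{i=0}^rD^i\to H^RH$ is a split injection.
\end{prop}
\begin{proof}
Serre duality, \eqref{cond3} and the transpose of the action of $H$ on morphisms give natural maps
\[
\Hom(HG',HG)\cong\Hom(HG,HD^{-r}S'G')^\vee\to\Hom(G,D^{-r}S'G')^\vee\cong\Hom(G',D^rG).
\]
They define a transformation $\sigma\colon H^RH\to D^r$. Set $\kappa_j:=\sigma\circ\gamma_j$. Composing $H^Rh^j$ with $\sigma$ gives morphisms $H^RH\to D^{r-j}$ for $0\le j\le r$. Their composite with $\gamma$ is the matrix $(\kappa_{i+j}D^{-j})_{i,j}$.

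It suffices to show that this matrix is invertible on the spanning class of objects $G=\reg_p\boxtimes F$. We identify $DG$ with $G[-2]$ and prove that $\kappa_j(G)$ is zero for $j<r$ and a non-zero scalar for $j=r$. By the definition of $\sigma$,
\[
\tr\bigl(u\circ\kappa_j(G)\bigr)=\tr\bigl(H(u)\circ h^j\bigr)\qquad\text{for }u\in\Ext^*(G,S'G).
\]
We may assume that $u=t_1\cdots t_k\otimes\varphi$ with $t_1,\dots,t_k\in T_pM$, $k\le 2g$ and $\varphi\in\Ext^*(F,SF)$.

By additivity, we can compute the right-hand side on the graded pieces $\Sym^{n+i}E_p\cdot\Psi_i(F)_p$ of $HG$. Tangent vectors act through Kodaira--Spencer classes, so they obey the Leibniz rule just as $h$ does. The morphism $\varphi$ acts on the second factor only. By the description of \eqref{SK} and multiplicativity, the $i$-th piece contributes a sum of products of two traces. The first of them is the trace of a self-extension of $\Sym^{n+i}E_p$ of degree at most $k+2j$. It vanishes unless this degree is $2(n+i)$.

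For $j\le r$ we have $k+2j\le2n$. So the only contribution arises for $i=0$, $k=2g$ and $j=r$. It equals
\[
\tr\bigl(t_1\cdots t_{2g}\,h^r\mid\Sym^nE_p\bigr)\cdot\tr(\varphi).
\]
It remains to see that the first factor is non-zero when the $t_i$ form a basis.

Let $Y$ be a curve of genus $g$. An algebra isomorphism $\Ext^*(E_p,E_p)\cong\mathrm H^*(Y,\C)$ identifies the Ext-algebra of $\Sym^nE_p$ with $\mathrm H^*(Y^n,\C)^{\sym_n}$. Then $t_1\cdots t_{2g}$ is the pull-back of a non-zero top class along the Abel--Jacobi map $Y^n\to\operatorname{Jac}Y$. The class $h$ is a non-zero multiple of the ample class $\sum\pr_i^*[\mathrm{pt}]$. As $n\ge g$, the general fibre of this map is non-empty of dimension $r$. So the product is non-zero.
\end{proof}

\subsection{Computation of the two composites}\label{composites}
We now work over $M\times M$. From here on, $K$, $\Psi$, $\theta$ and $c$ are formed from $\cE_1$, while $K^R$, $\Phi$, $\Gamma$ and $e$ are formed from $\cE_2$. To a kernel $T$ of bidegree $(\ell,\ell)$ twisted by $\alpha^n\boxtimes\alpha^{-n}$ we attach the functor
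\[
G\boxtimes F\mapsto\pr_{2*}\bigl(\pr_1^*G\otimes T(F)\bigr)\otimes\omega_M[2g].
\]
With this convention, $H^RH$, $\Sigma_{\ell,n}$ and $D^i$ have the kernels
\begin{equation}\label{threekernels}
T:=K^R_{\ell,n}\circ K_{\ell,n},\qquad T':=(K_{\ell-n',n'}\circ K^R_{\ell-n',n'})\otimes\lambda[2-2g],\qquad\ul{V_i},
\end{equation}
where $V_i:=\Delta_*L^{-i-g}[-2i-2g]$.

We have $\Phi(\cE_1)=W$ and $\Psi(\cE_2)=W^\vee$. Let
\[
x\colon\cE_2\to\cE_1\otimes W^\vee,\qquad y\colon\Phi\to\Psi\otimes W
\]
be the transposes of the evaluation and of the composition $\sHom(A,\cE_1)\otimes\sHom(\cE_2,A)\to W$. Contracting $W^\vee$ with $W$ in $x\cdot y$ gives a morphism $z\colon\cE_2\cdot\Phi\to\cE_1\cdot\Psi$. By associativity of composition, $z\simeq c\circ e$. This homotopy is unique up to homotopy, because the Yoneda lemma and Lemma \ref{moduli}(iv) give
\[
\Ext^{-1}(\cE_2\cdot\Phi,\cE_1\cdot\Psi)=\Ext^{-1}(W,W)=0.
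\]

We choose K-flat representatives as follows. First choose $\cE_1$ and $\Psi$. Then choose $\cE_2$ and $\Phi$ such that $x$ and $y$, and hence $z$, are chain maps. Represent the induced morphism $\cone(e)\to\cone(z)$ by a chain map from a K-flat complex $P$, and represent $\cI$ by $\cone(P[-1]\to\cE_2\cdot\Phi)$. Now $e$ and $c$ are chain maps, and $c\circ e=z$ holds strictly.

Let $N'$ be a dg $\cD$-module. Besides the internal differential, the graded object
\begin{equation}\label{big}
\Sym\bigl(\cE_2[1]\oplus\cE_1\oplus\cI\oplus\Phi\oplus\Psi[-1]\bigr)\otimes N'
\end{equation}
carries four operators of degree one. Two of them are $d_c$ and $d_e$ from \eqref{strictK} and \eqref{strictKR}. The operator $d_x$ applies $x$ to one factor $\cE_2[1]$ and lets the resulting $W^\vee$ act on $N'$. The operator $d_y$ applies $y$ to one factor $\Phi$ and lets the resulting $W$ act on $N'$.

The only non-zero graded commutators among these operators are $[d_c,d_e]$ and $[d_x,d_y]$. Up to sign, they are the contractions along $c\circ e$ and along $z$. We choose the signs of the four operators so that these cancel. All such choices give isomorphic complexes, since rescaling the generators changes any two of the signs.

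Let $C(N')$ be the following direct summand of the complex \eqref{big}. We take the monomials which, for some $s\in[0,\ell]$, have $s$ factors from $\cE_2[1]\oplus\cE_1$, $s$ factors from $\Phi\oplus\Psi[-1]$ and $\ell-s$ factors $\cI$. Each is tensored with $N'(n-\#\cE_1+\#\Psi)$, where $\#$ counts factors. The complex $C(N')$ has a finite filtration by $\#\Psi-\#\cE_2$, whose graded pieces carry only the internal differential. By K-flatness, $C$ therefore preserves quasi-isomorphisms. It also preserves cones.

\begin{lemma}\label{twocomp}
We have $T\cong C(\Sym W)$ and $T'\cong C(\Sym W^\vee\otimes\lambda[2-2g])$.
\end{lemma}
\begin{proof}
The functor $\Gamma$ is exact and symmetric monoidal. So $\Gamma\circ K$ arises by applying the construction \eqref{defK} to the morphism of representations
\[
\Gamma(c)\colon\cI\oplus\Phi\to(\cE_1\oplus W)\cdot\Psi.
\]
The Lie algebra $\cE_2$ acts through $e$ on the source and through the transpose of $x$ on the target. The morphism consists of $c$, $y$ and a homotopy $c\circ e\simeq z$. By the uniqueness of this homotopy, it is represented by our chain maps. Hence $\Gamma\circ K$ is $\Sym(\cE_1\oplus W\oplus\cI\oplus\Phi\oplus\Psi[-1])$ with the additional differential $d_c+d_y$.

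Taking Lie algebra homology adds the factor $\Sym(\cE_2[1])$ and the differential $d_e+d_x$, where $W^\vee$ acts by derivations. The result is \eqref{big} for $N'=\Sym W$. The summand $T$ is the part of bidegree $(\ell,\ell)$ with $\#\cE_1+\#W-\#\Psi=n$. This is $C(\Sym W)$.

The functor $K$ is symmetric monoidal too. So $K\circ K^R$ arises by applying the construction \eqref{strictKR}, in $R$-modules, to
\[
\theta(e)\colon\fib(R\cdot\cE_2\to R\otimes W^\vee)\cdot\Phi\to\fib(R\cdot\cI\to R\cdot\Psi).
\]
The two fibres are formed using $x$ and $c$. The morphism consists of $e$, the transpose of $y$ and a homotopy $c\circ e\simeq z$, so it is again represented by our chain maps. The result is \eqref{big} for $N'=\Sym W^\vee$. Here $d_x+d_c$ comes from the two fibres, and $d_e+d_y$ is the Chevalley--Eilenberg differential.

The summand $K_{\ell-n',n'}\circ K^R_{\ell-n',n'}$ is the part of bidegree $(\ell,\ell)$ with $\#\cE_1-\#W^\vee-\#\Psi=n'$. Since $\lambda$ has weight $n-n'$, the second formula follows.
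\end{proof}

\subsection{The localised modules}
\begin{lemma}\label{scalar}
The morphism $C(N_0)\to C(N_{02})$ is isomorphic to $\ul{N_0(n)}\to\ul{N_{02}(n)}$. The morphism $C(N_2)\to C(N_{02})$ is isomorphic to $\ul{N_2(n)}\to\ul{N_{02}(n)}$.
\end{lemma}
We do not claim that the two resulting identifications of $C(N_{02})$ agree.
\begin{proof}
Let $N'$ be $N_0$ or $N_{02}$. The closed points of the derived scheme $\Spec\Sym W^\vee$ are the triples $(p,q,\varphi)$ with $\varphi\in\Hom(E_q,E_p)$. On this scheme $x$ induces the universal morphism $\cE_2\to\cE_1$. By (M1) it is invertible at every closed point off the zero section. After forgetting the action of $B$, its cone is a perfect complex. By Nakayama's lemma, the cone is acyclic off the zero section, and so are its positive symmetric powers.

The \v Cech terms of $N'$ are modules over open subsets of the complement of the zero section. Hence
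\begin{equation}\label{acyclic}
\bigl(\Sym^s(\cE_2[1]\oplus\cE_1)\otimes N',\,d+d_x\bigr)\quad\text{is acyclic for }s\ge1.
\end{equation}
The operators $d_c$ and $d_y$ raise $\#\Psi$. The operator $d_e$ preserves $\#\Psi$ and lowers $s$, while $d_x$ preserves both numbers. So the monomials with $\#\Psi>0$ form a subcomplex of $C(N')$, and they all have $s\ge1$. Filtering this subcomplex by $\#\Psi$ and then by $s$, we see from \eqref{acyclic} that it is acyclic.

In the quotient of $C(N')$ by it, the part with $s=0$ is the subcomplex $\ul{N'(n)}$. The remaining quotient is acyclic, again by \eqref{acyclic}. These quasi-isomorphisms are natural in $N'$, which proves the first assertion.

Now let $N'$ be $N_2$ or $N_{02}$. Shifting the part of weight $w$ by $[2w]$ turns $\Sym W$ into $\Sym(W[2])$, and it does not affect acyclicity. The closed points of $\Spec\Sym(W[2])$ are given by functionals on $\Ext^2(E_q,E_p)$. At a non-zero functional we have $p=q$, and $y$ specialises to the Serre duality isomorphism $\Ext^*(E_p,A)\cong\Ext^{2-*}(A,E_p)^\vee$. As before, it follows that
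\[
\bigl(\Sym^s(\Phi\oplus\Psi[-1])\otimes N',\,d+d_y\bigr)\quad\text{is acyclic for }s\ge1.
\]
The operators $d_e$ and $d_x$ lower $\#\cE_2$. The operator $d_c$ preserves $\#\cE_2$ and raises $s$, while $d_y$ preserves both numbers. Thus the part with $\#\cE_2=0$ is a subcomplex with acyclic quotient. It surjects onto $\ul{N'(n)}$ with acyclic kernel.
\end{proof}

\subsection{The commutation relation}
\begin{proof}[Proof of Theorem A]
Apply $C$ to the square \eqref{square}, and call the resulting kernels $C_\emptyset$, $C_0$, $C_2$ and $C_{02}$. By Lemmas \ref{loccoh} and \ref{twocomp},
\[
T\cong\fib(C_\emptyset\to C_0),\qquad T'\cong\fib(C_\emptyset\to C_2).
\]
Let $n\ge g-1$. We use the first part of Lemma \ref{scalar} to identify $C_0$ with $\ul{N_0(n)}$ and $C_{02}$ with $\ul{N_{02}(n)}$. Set
\[
U:=\ul{\tau^{\ge2n+1}N_{02}(n)},\qquad V:=\bigl(\tau^{\le2n}N_0(n)\bigr)[-1].
\]
By Lemma \ref{trunc}, the truncation $\tau^{\ge2g-1}$ defines a retraction $\rho\colon C_{02}\to C_0$ of $C_0\to C_{02}$. Since $2n+1\ge2g-1$, the truncation $C_{02}\to U$ factors as $\pi\circ\rho$, where $\pi\colon C_0\to U$ has fibre $\ul V[1]$.

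We claim that the composite $C_2\to C_{02}\to U$ is an isomorphism. Identify $C_2$ with $\ul{N_2(n)}$ by the second part of Lemma \ref{scalar}. The two identifications of $C_{02}$ differ by an automorphism. So every reduction of the composite has the form
\[
N_2(n)\to N_{02}(n)\xrightarrow{\ \cong\ }N_{02}(n)\to\tau^{\ge2n+1}N_{02}(n).
\]
This is a quasi-isomorphism by Lemma \ref{trunc}, and the claim follows from Lemma \ref{reduction}.

Hence $T'\cong\fib(C_\emptyset\to U)$. The octahedral axiom for $C_\emptyset\to C_0\to U$ gives an exact triangle
\[
\ul V\to T\to T'\xrightarrow{\partial}\ul V[1].
\]
The composite $U\cong C_2\to C_{02}\xrightarrow{\rho}C_0$ is a section of $\pi$, so $\ul V[1]\to C_0$ is a split injection. Its composite with $\partial$ is $T'\to C_\emptyset\to C_0$. This is zero, because $C_\emptyset\to C_0$ factors as $C_\emptyset\to C_2\to C_{02}\xrightarrow{\rho}C_0$. Thus $\partial=0$ and
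\begin{equation}\label{plus}
T\cong T'\oplus\ul V.
\end{equation}
For $n\le g-1$ the same argument, with the indices $0$ and $2$ exchanged, gives
\begin{equation}\label{minus}
T'\cong T\oplus\ul{V'},\qquad V':=\bigl(\tau^{\le2g-2}N_2(n)\bigr)[-1].
\end{equation}

The complexes $V$ and $V'$ do not depend on $\ell$, so we can determine them for $\ell=0$. With $m:=2g-2-n$ we then have
\[
T=\Sym^nW,\qquad T'=\Sym^mW^\vee\otimes\lambda[2-2g].
\]
Let $n\ge g$. The kernel $T'$ is a complex of vector bundles in degrees $\ge2n-2g+2$. So $\Delta^!T'$ lies in degrees $\ge2n+2$, and $\Hom(V_i,T')=0$ for $i\le r$. By Proposition \ref{split}, $\bigoplus_{i=0}^rV_i$ is therefore a direct summand of $V$. The non-zero cohomology sheaves of both complexes are line bundles on $\Delta$ in the degrees $2g,2g+2,\dots,2n$. Hence $V\cong\bigoplus_{i=0}^rV_i$. For $n=g-1$ we have $V=0$. This proves the first formula.

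Finally, let $n\le g-1$, so that $m\ge g-1$. By Lemma \ref{moduli}(i), the involution $(-)^\vee\otimes\lambda[2-2g]$ sends $V_i$ to $V_{-1-i}$. Apply it to \eqref{minus} and compare the result with \eqref{plus} for $m$ in place of $n$. By the Krull--Schmidt property, $V'\cong\bigoplus_{i=0}^{m-g}V_{-1-i}$. This is the second formula.
\end{proof}

\subsection{Monad structure and sharpness}
\begin{proof}[Proof of Theorem B]
Let $n>\ell+2g-2$. Then $\Sigma_{\ell,n}=0$. By Theorem A and Proposition~\ref{split}, $\gamma$ is a split injection between isomorphic objects, hence an isomorphism. This is condition (i) of a $\P^r$-functor. Condition (ii) is \eqref{monad}, and condition (iii) is \eqref{cond3}.

Now let $g\le n\le\ell+2g-2$, so that $j:=\ell-n'\ge0$. We first show that the fibre $K_p\colon\cA^{[j]}\to\cA^{[\ell]}$ of $K_{j,n'}$ is non-zero for some $p\in M$. For $g\le1$ we have $n'\ge g$, and this follows from Proposition \ref{split}. For $g\ge2$ we evaluate $K_p$ on the $j$-fold product $E_p^j$. As $\chi(E_p,E_p)=2-2g$, formula \eqref{gr} gives
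\[
\chi\bigl(E_p^\ell,K_p(E_p^j)\bigr)=\ell!\,(2-2g)^\ell\sum_{i=\max\{0,-n'\}}^j\binom ji\frac{(2g-2)^i}{(n'+i)!}\ne0.
\]

Since $K_p$ is a direct summand of $K_pK_p^RK_p$, we get $K_pK_p^R\ne0$. Up to a shift, this is the fibre of $T'$ at $(p,p)$. Hence $\Sigma_{\ell,n}(G)\ne0$ for some object $G$. By Theorem A, $H^RH(G)$ then has more than $r+1$ times as many indecomposable summands as $G$. So condition (i) fails for every choice of cotwist.
\end{proof}

\subsection{The case of homological dimension one}
\begin{proof}[Proof of Proposition D]
Let $k=\dim M$. The definitions of $K$ and $K^R$ do not use (M2). We may take $W^2=0$, with local model $\reg\xrightarrow f\reg^k$ near $\Delta$. Then $W$ has at most one non-zero cohomology sheaf, so $\Ext^{-1}(W,W)=0$. Section \ref{composites} and the first assertions of Lemmas \ref{loccoh} and \ref{scalar} hold with the same proofs, with $k-1$ in place of $2g-2$.

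Now $N\cong\Sym W^\vee\otimes\lambda[1-k]$. So $C(N)\cong T'$, which vanishes for $n-k+1>\ell$. In this range we get $T\cong\ul{N_0(n)}[-1]$. Locally, $N_0(n)[-1]$ is the Koszul complex of $f$, so it is a line bundle on $\Delta$ placed in degree $k$.

Thus $H^RH$ is the tensor product with a line bundle, and in particular an equivalence. The unit $\id\to H^RH$ becomes a split injection after applying $H^RH$, so it is a split injection itself. By the Krull--Schmidt property it is an isomorphism.
\end{proof}

\section{Interpretation of the results}
\subsection{Comparison to \cite{Kru1}}\label{compare}
Let $X$ be a smooth projective surface, and take $\cA=\D^b(X)$, $M=X$ and $\cE=\reg_\Delta$. As Fourier--Mukai kernels, $\cE$, $\Psi$ and $\cI$ are structure sheaves of diagonals which are flat over $M$, and $c$ is the restriction of sections. The term \eqref{gr} is therefore
\[
\bigoplus_{(I,J,\mu)}\reg_{\Gamma_{I,J,\mu}}\otimes\mathfrak a_I[-i].
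\]
Here $I\subset\{1,\dots,\ell\}$ and $J\subset\{1,\dots,n+\ell\}$ have $i$ and $n+i$ elements, $\mu$ is a bijection between their complements, and $\mathfrak a_I$ is the sign character of $\sym_I$. On $\Gamma_{I,J,\mu}\subset X\times X^\ell\times X^{n+\ell}$, the coordinates in $I$ and $J$ equal the first coordinate, and the others are matched by $\mu$.

Tensoring by the sign characters of $\sym_\ell$ and $\sym_{n+\ell}$ replaces $\mathfrak a_I$ by $\mathfrak a_J$. This gives Krug's complex $\mathcal P_{\ell,n}$. Hence, for projective $X$, \cite[Theorem C]{Kru1} is a special case of Theorem B. In this case $\lambda$ is trivial and $n'=n$. The kernel $T'$ accounts for the extra term found in \cite{Kru1} for $\ell=n=2$.

\subsection{Induced autoequivalences}
\begin{proof}[Proof of Corollary C]
The moduli space of stable sheaves on a K3 or abelian surface is smooth of dimension $v^2+2$, with tangent spaces $\Ext^1(E,E)$; see \cite{Muk}. It carries an $\alpha$-twisted universal sheaf; see \cite{Cal}. Stability gives the rest of (M1). As $S=[2]$, condition (M2) holds with $L\cong\reg_M$.

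Theorem B and the derived McKay correspondence now give the $\P^{n-g}$-functor. Its $\P$-twist is an autoequivalence by \cite{Add}. It acts by $[-2(n-g)]$ on the image of $H_{\ell,n}$ and fixes the objects of $\ker H_{\ell,n}^R$.
\end{proof}

The same proof applies to the moduli spaces of Bridgeland stable objects of primitive class, for a generic stability condition, which are constructed in \cite{BM} for K3 surfaces and in \cite{BLM} for the Kuznetsov component $\cA$ of a cubic fourfold. For example, every such four-dimensional moduli space gives $\P^{n-2}$-functors $\D^b(M,\alpha^{-n})\otimes\cA^{[\ell]}\to\cA^{[n+\ell]}$ for all $n\ge\ell+3$.

\subsection{Some questions}
Theorem B gives the exact range for the functors $H_{\ell,n}$. It does not exclude $\P$-functors with other kernels outside this range. We also have not determined the relations among the induced autoequivalences, or which of them are conjugate to known ones. Finally, the proof needs $M$ to be smooth and projective, so it does not cover moduli spaces with strictly semistable objects.

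\end{document}
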